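\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathfrak K}
\newcommand{\A}{\mathfrak A}
\newcommand{\so}{\mathfrak{so}(1,3)}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\bf The kinematical algebra of the TEGR\\ and its optimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been suggested that the internal symmetry group of the Teleparallel Equivalent of General Relativity (TEGR) generalizes the Poincar\'e group. We construct a graded extension $\K$ of the Poincar\'e algebra whose currents give all the diffeomorphisms and local Lorentz transformations of the vacuum theory, with field-independent structure constants. The logarithm of the dimension of its first $d$ levels is asymptotic to $\kappa d^{3/4}$, with $\kappa=\frac{4\pi}{3}(\frac{2}{15})^{1/4}$. We then prove that this is optimal, including the constant. Every Lie algebra that gives these transformations near flat space, through a law of first order in the parameters with diffeomorphism and Lorentz parts depending on them pointwise, grows at least as fast. This excludes all finite-dimensional algebras and all algebras of polynomial vector fields on a finite-dimensional internal space. If diffeomorphisms alone are gauged, the exponent is at least $4/5$.

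\textbf{keywords:} Teleparallel Equivalent of General Relativity, First kind gauge transformations, Growth of Lie algebras.
\end{abstract}

\section{Introduction}

In a Yang--Mills theory one Lie algebra governs all the gauge transformations. Constant parameters give the transformations of the first kind, and position-dependent parameters obey the same commutation relations, point by point. Gravitation is different, because the commutator of two local translations contains the curvature or the torsion \cite{hehl,sohnius}. In three dimensions the vacuum equations remove this term and leave the Poincar\'e algebra \cite{witten}. In four dimensions the Weyl tensor survives.

The gauge symmetries of the TEGR are the diffeomorphisms and the local Lorentz transformations \cite{blagojevic,brezina2}. Whether an internal group lies behind them is still debated \cite{fontanini,brezina1,brezina2,koivisto}. Belo, de Andrade, Spaniol and de Deus \cite{belo} wrote the transformations as $\delta h=\nabla\varepsilon$ and allowed the tetrad to contain potentials beyond the translational and Lorentz ones. They argued that the internal space then transforms as
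\begin{equation}
\delta x^b=\epsilon^b+\varpi^b{}_a x^a+\dots, \label{belo}
\end{equation}
under a group that seems to generalize the Poincar\'e group. The omitted terms and the commutators were left undetermined.

Some ingredients for an answer are known. Covariant derivatives can be treated as vector fields on the frame bundle, where the vacuum equations become cubic commutation relations \cite{hanada}. Free Lie algebras are associated with connections in \cite{kapranov}. The Lorentz algebra combined with the free Lie algebra on the translations is the extension Maxwell$_\infty$ of the Poincar\'e algebra \cite{gomis}, and it grows exponentially. Lie algebras of generic vector fields are the classical examples of growth between polynomial and exponential \cite{kkm}. To our knowledge, it has not been determined how large a gauge algebra of gravitation has to be.

We answer this question for the Yang--Mills realizations defined in Section 2. Set
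\begin{equation}
\kappa=\frac{4\pi}{3}\Big(\frac{2}{15}\Big)^{1/4}\approx 2.53 .
\end{equation}
For a finite subset $S$ of a Lie algebra, let $\gamma_S(d)$ be the dimension spanned by the brackets of at most $d$ elements of $S$. We prove the following.
\begin{itemize}
\item[(A)] A graded extension $\K=\bigoplus_{d\ge0}\K_d$ of the Poincar\'e algebra has a Yang--Mills realization on all vacuum tetrads, and $\log\dim(\K_0\oplus\dots\oplus\K_d)\sim\kappa d^{3/4}$.
\item[(B)] Let $\g$ be any Lie algebra with a Yang--Mills realization near flat space. Let $S$ consist of ten elements whose generators span the Poincar\'e algebra at flat space. Then $\liminf d^{-3/4}\log\gamma_S(d)\ge\kappa$, and $\K$ attains this bound.
\end{itemize}
The existence of $\K$ is a short step from \cite{hanada,gomis}. The new results are its growth and the bound (B), which assumes no grading, no covariance and no polynomial form of the generators.

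Notation: $\mu,\nu,\rho$ are spacetime indices, $a,b,c,d$ are internal indices, $B,B',C,C'$ are spinor indices, and $I,J$ label a basis of a Lie algebra. The Poincar\'e algebra is $\p=\R^4\oplus\so$, with translations $P_a$. An element $v\in\p$ has translation part $e_v$ and Lorentz part $\lambda_v$. A local function is a smooth function of $x$ and of finitely many derivatives of the tetrad.

\section{The TEGR and the Generators of its Gauge Transformations}

Up to normalization, the Lagrangian of the TEGR is
\begin{equation}
{\cal L}=\det(h)\Big[\tfrac14T^\rho{}_{\mu\nu}T_\rho{}^{\mu\nu}+\tfrac12T^\rho{}_{\mu\nu}T^{\nu\mu}{}_\rho-T_{\rho\mu}{}^\rho T^{\nu\mu}{}_\nu\Big],\qquad T^a=dh^a .
\end{equation}
It differs from the Einstein--Hilbert Lagrangian by a divergence, so its vacuum solutions are the tetrads of Ricci-flat metrics. We work on these solutions unless stated otherwise.

Let $\omega$ be the Levi-Civita spin connection of the tetrad, with curvature $\frac12W_{ab}h^a\wedge h^b$, $W_{ab}\in\so$. Define the $\p$-valued form $\theta=h^aP_a+\omega$ and the field-dependent bracket
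\begin{equation}
\{v,w\}=[v,w]-e_v^ae_w^b\,W_{ab}.
\end{equation}
The structure equations are $d\theta+\frac12\{\theta,\theta\}=0$. The gauge transformation with parameter $v(x)\in\p$ is
\begin{equation}
\delta_v\theta=dv+\{\theta,v\},\qquad\text{so that}\qquad \delta_vh^a=de_v^a+\omega^a{}_be_v^b-\lambda_v{}^a{}_bh^b. \label{gauge}
\end{equation}
It combines the Lie derivative along the vector $\xi$ with $h^a(\xi)=e_v^a$ and the Lorentz rotation with parameter $\lambda_v-\omega(\xi)$.

\subsection{The Weyl data}

Let $\Psi^{(j)}$ be the totally symmetrized $j$-th covariant derivative of the Weyl spinor. It has $j+4$ unprimed and $j$ primed indices, and hence $2(j+1)(j+5)$ real components. We call these components the Weyl data of \emph{order} $j$ and give them \emph{weight} $j+2$.

We use Penrose's theorem on exact sets of fields \cite{penrose,anderson}, together with the local solvability of the Einstein equations \cite{gasqui}. They state that finitely many Weyl data can be prescribed arbitrarily at a point of a local vacuum solution, that all covariant derivatives of the curvature are polynomials in the Weyl data, and that
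\begin{equation}
\nabla_{CC'}\Psi^{(j)}_{B_1\dots B'_1\dots}=\Psi^{(j+1)}_{CB_1\dots C'B'_1\dots}+\dots. \label{exact}
\end{equation}
The omitted polynomial has weight $j+3$ and is at least quadratic, so it involves only orders below $j$.

For $v\in\p$, let $\partial_v$ be the derivation of functions of the Weyl data given by $\partial_v\Psi=e_v^a\nabla_a\Psi-\lambda_v\cdot\Psi$. Any such function $F$ satisfies $dF=\partial_\theta F$ and $\delta_vF=\partial_vF$. Let $\A$ be the space of smooth $\p$-valued functions of finitely many Weyl data, with
\begin{equation}
\lb X,Y\rb=\partial_XY-\partial_YX+\{X,Y\}. \label{bracket}
\end{equation}
On any solution, (\ref{bracket}) is the commutator of vector fields on the orthonormal frame bundle, written in the basis dual to $\theta$. Since all values of the data occur, $\A$ is a Lie algebra.

Applying (\ref{gauge}) twice gives, for parameters that may depend on the fields,
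\begin{equation}
[\delta_v,\delta_w]=\delta_{\,\delta_vw-\delta_wv+\{v,w\}}. \label{comm}
\end{equation}
Indeed, when both sides act on $\theta_\mu$, the derivatives and variations of $v$ and $w$ cancel. What remains is the Jacobi identity of (\ref{bracket}) for the three constants $\theta_\mu(x)$, $v(x)$, $w(x)$.

\subsection{Yang--Mills realizations}

Let $\g$ be a real Lie algebra of any dimension, with basis $t_I$. Its currents are the finite sums $\varepsilon=\varepsilon^I(x)t_I$, with the pointwise bracket. A \emph{Yang--Mills realization} of $\g$ assigns to each $t\in\g$, linearly, a $\p$-valued local function $X_t$, called its generator. Writing $X_I=X_{t_I}$ and $\delta_\varepsilon=\delta_{\varepsilon^IX_I}$, we require:
\begin{itemize}
\item[(R1)] $[\delta_\varepsilon,\delta_\eta]h=\delta_{[\varepsilon,\eta]}h$ on vacuum solutions;
\item[(R2)] the values of the generators span $\p$.
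\end{itemize}
Thus $\delta_\varepsilon h$ is of first order in $\varepsilon$, as in \cite{belo}, with field-dependent coefficients of any finite differential order. Condition (R2) says that every gauge transformation is obtained.

The realization is \emph{near flat space} if all this is required only near the jet of $h^a=dx^a$ at one point $x_0$. The neighbourhoods may depend on the elements of $\g$ involved. In that case $\A$ is understood to consist of germs at $\Psi=0$.

We now show that (R1) and (R2) force the generators to be covariant. Take $\varepsilon=f\,t_I$ and $\eta=f'\,t_J$, with functions $f,f'$. By (\ref{comm}), condition (R1) reads $\delta_uh=0$, where
\begin{equation}
u=f'\,\delta_{fX_I}X_J-f\,\delta_{f'X_J}X_I+ff'\big(\{X_I,X_J\}-X_{[t_I,t_J]}\big). \label{u}
\end{equation}
Since $\omega$ is determined by $h$, it follows that $du+\{\theta,u\}=0$. A solution of this equation on a connected domain vanishes everywhere if it vanishes at one point. Now $u$ vanishes on any open set where $f'$ does, and we can cut off $f'$ without changing its germ at a given point. Hence $u=0$ for all $f,f'$.

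Choosing $f'=1$ and $f(x)=0$ gives $\delta_{fX_I}X_J=0$ at $x$. By (R2), along a given solution every $v$ with $v(x)=0$ is a sum of such terms $fX_I$. Therefore $X_J(x)$ is invariant under all infinitesimal diffeomorphisms that fix $x$ and all Lorentz rotations that vanish at $x$.

In normal coordinates and a radially parallel frame, the Taylor coefficients of the tetrad are polynomials in the Weyl data. A vacuum jet at $x$ is thus parametrized by its Weyl data and by the jet of one of the transformations just described. We conclude that $X_J$ depends only on $x$ and on the Weyl data. Finally, $f=f'=1$ in (\ref{u}) gives, at each fixed $x$,
\begin{equation}
\lb X_I,X_J\rb=X_{[t_I,t_J]}. \label{hom}
\end{equation}
\emph{Every realization therefore defines, at $x_0$, a homomorphism $\g\to\A$ whose values span $\p$.} Conversely, (\ref{comm}) shows that any such homomorphism is a realization.

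\section{Kinematics of the Internal Space}

Let $\K\subset\A$ be the subalgebra generated by the constant functions. It satisfies (R2) everywhere, so it has a realization on all vacuum tetrads.

Say that an element has level $d$ if its translation part is a polynomial of weight $d-1$ and its Lorentz part is a polynomial of weight $d$. By (\ref{exact}), levels add under (\ref{bracket}), so $\K$ is graded. We have $\K_0=\so$ and $\K_1=\R^4$, and for $d\ge 1$ the space $\K_d$ is spanned by the brackets of $d$ translations. The first brackets, written as (translation part, Lorentz part), are
\begin{equation}
Z_{ab}=\lb P_a,P_b\rb=(0,-W_{ab}),\qquad \lb P_c,Z_{ab}\rb=(W_{ab}P_c,\,-\nabla_cW_{ab}). \label{first}
\end{equation}
The levels $d\ge2$ form the ideal of elements that vanish at $\Psi=0$, and the quotient by it is $\p$.

The algebra $\K$ is canonical. Any graded subalgebra of $\A$ that spans $\p$ at $\Psi=0$ contains the constants, because they are the only elements of levels $0$ and $1$. It therefore contains $\K$.\footnote{Off shell, the same construction with the Riemann tensor gives a realization of Maxwell$_\infty$ on all tetrads. On solutions it acts through $\K$. The vacuum relation $\eta^{ca}\lb P_c,Z_{ab}\rb=0$ is the one found in \cite{hanada}, and it defines the Yang--Mills algebra of \cite{connes}.}

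The additional potentials anticipated in \cite{belo} can now be exhibited. Let ${\cal A}={\cal A}^It_I$ be any $\K$-valued one-form with ${\cal A}^IX_I=\theta$. One choice is $\theta$ itself, placed in levels $0$ and $1$. By (\ref{first}), the components of ${\cal A}$ satisfy
\begin{align}
h^d&=A^d+A^{cab}\,W_{ab}{}^d{}_c+\dots,\nonumber\\
\omega&=A^{(0)}-A^{ab}\,W_{ab}-A^{cab}\,\nabla_cW_{ab}+\dots.
\end{align}
Let ${\cal A}$ transform as a Yang--Mills potential, and let the Weyl data undergo the first kind transformation with $v=\varepsilon^JX_J$:
\begin{equation}
\delta{\cal A}=d\varepsilon+[{\cal A},\varepsilon],\qquad\delta\Psi=\partial_v\Psi .
\end{equation}
Using (\ref{bracket}) and $dX_J={\cal A}^I\partial_{X_I}X_J$, we obtain
\begin{equation}
\delta({\cal A}^IX_I)=d\varepsilon^JX_J+{\cal A}^I\varepsilon^J\big(\lb X_I,X_J\rb+\partial_{X_J}X_I\big)=dv+\{\theta,v\}.
\end{equation}
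The Yang--Mills law thus reproduces (\ref{gauge}) exactly, and the internal space on which $\K$ acts is the space of Weyl data.

To measure $\K$ we need a counting formula. Let $\ell_1,\ell_2,\dots$ be positive integers, with $r(t)=\#\{i:\ell_i\le t\}$ finite and $r(t)\sim a\,t^s$. Let $N(d)$ be the number of multi-indices $\nu$ with $\sum\nu_i\ell_i\le d$. As $\tau\to0^+$, dominated convergence gives
\begin{equation}
\log\prod_i(1-e^{-\tau\ell_i})^{-1}=\int_0^\infty\frac{r(u/\tau)}{e^u-1}\,du\sim b\,\tau^{-s},\qquad b=a\,\Gamma(s+1)\zeta(s+1).
\end{equation}
By Kohlbecker's Tauberian theorem \cite{kohlbecker}, this asymptotic behaviour of the generating function implies
\begin{equation}
\log N(d)\sim\Big(1+\frac1s\Big)(sb)^{1/(s+1)}\,d^{s/(s+1)}. \label{count}
\end{equation}
For $a=2/3$ and $s=3$ we have $sb=2\pi^4/15$, and the right side is $\kappa d^{3/4}$.

The number of Weyl data of weight at most $t$ is $\frac23t^3+O(t^2)$. An element of level at most $d$ has ten components, each a polynomial of weight at most $d$. Hence
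\begin{equation}
\log\dim(\K_0\oplus\dots\oplus\K_d)\le(\kappa+o(1))\,d^{3/4}. \label{upper}
\end{equation}
If $S$ is a basis of the constants, this dimension equals $\gamma_S(d)$ for $d\ge1$. Statement (A), and the sharpness in (B), will therefore follow from the lower bound in (B).

\section{Universality of the Growth}

Let $\g$ and $S$ be as in (B). By (\ref{hom}) we may pass to their images in $\A$, which can only lower dimensions. Let $L$ be the algebra generated by the image of $S$, and let $L(d)$ be the span of the brackets of length at most $d$. For each $v\in\p$ there is an $X_v\in L(1)$ with $X_v(0)=v$. We write $X_a$ for $X_{P_a}$.

The proof has two parts. We first find many independent functions among the translation parts of elements of $L$. We then show that brackets produce all the monomials in these functions.

\subsection{Linear parts}

Let $V$ be the space of complex linear functions of the Weyl data. We identify it with a subspace of the polynomial ring $\mathbb C[\alpha_0,\alpha_1,\beta_0,\beta_1]$ by
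\begin{equation}
\Psi^{(j)}_{B_1\dots B_{j+4}B'_1\dots B'_j}\ \longleftrightarrow\ \alpha_{B_1}\cdots\alpha_{B_{j+4}}\,\beta_{B'_1}\cdots\beta_{B'_j},
\end{equation}
and in the same way for the conjugate spinors. Then $V=V^+\oplus V^-$, where $V^+$ and $V^-$ contain the bidegrees $(j+4,j)$ and $(j,j+4)$. By (\ref{exact}), the linear part of $\nabla_a$ acts as multiplication by the null covector $q_{CC'}=\alpha_C\beta_{C'}$.

All the $\partial_v$ vanish at $\Psi=0$, so evaluation there is a homomorphism $\A\to\p$. Let $U(d)\subset V\otimes\p$ be the complex span of the linear parts of those elements of $L(d)$ that vanish at $0$. If such an element has linear part $Y$, its bracket with $X_v$ has linear part
\begin{equation}
v\cdot Y=\partial^{\rm lin}_vY+[v,Y].
\end{equation}
Hence $v\cdot U(d)\subset U(d+1)$. Lorentz elements act here in the usual tensor representation, and $P_a\cdot Y=q_aY+[P_a,Y]$.

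Let $\Xi_a$ be the linear part of $X_a$. The bracket $\lb X_a,X_b\rb$ vanishes at $0$ and has linear part
\begin{equation}
-W_{ab}+P_a\cdot\Xi_b-P_b\cdot\Xi_a. \label{lin}
\end{equation}
The Lorentz parts of the last two terms are multiples of $q_a$ and $q_b$, so they contain only data of order at least one. They cannot cancel $W_{ab}$, which has order zero. For $a\ne b$, both the $V^+$ and the $V^-$ component of (\ref{lin}) therefore have nonzero Lorentz part.

These components can be separated. The Lorentz representations $(s,s')$ in $V^+\otimes\p$ have $s-s'\in\{1,2,3\}$, while those in $V^-\otimes\p$ have $s-s'\in\{-1,-2,-3\}$. So the finite-dimensional Lorentz module generated by (\ref{lin}) contains both components. For some $d_0$ we obtain
\begin{equation}
Y^\pm\in U(d_0)\cap(V^\pm\otimes\p),\qquad\lambda_{Y^\pm}\ne0 .
\end{equation}

\subsection{Independent translation parts}

The covectors $k$ with $\langle k,\lambda_{Y^+}P_c\rangle=0$ for all $c$ form a proper subspace, and so do those defined by $Y^-$. Fix a real null covector $k$ outside both subspaces. Let $r(d)$ be the rank of the map $U(d)\to V$, $Y\mapsto\langle k,e_Y\rangle$. We claim that
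\begin{equation}
r(d)=\tfrac23d^3+O(d^2). \label{rank}
\end{equation}

Use a spinor basis of translations $P_1,\dots,P_4$, for which
\[
(q_1,q_2,q_3,q_4)=(\alpha_0\beta_0,\ \alpha_0\beta_1,\ \alpha_1\beta_0,\ \alpha_1\beta_1).
\]
Let $Y$ be either $Y^+$ or $Y^-$. For $n\in\mathbb N^4$, the element $P^n\cdot Y$ belongs to $U(d_0+|n|)$. Since $[P_a,[P_b,\p]]=0$, its image in $V$ is
\begin{equation}
q^nG(n),\qquad G(n)=\langle k,e_Y\rangle-\sum_cn_c\,\frac{\langle k,\lambda_YP_c\rangle}{q_c}.
\end{equation}
Here $G(n)$ is a Laurent polynomial in $\alpha,\beta$. It depends affinely on $n$, and it is not identically zero by the choice of $k$.

Order the Laurent monomials lexicographically. Let $M$ be the largest one that occurs in some $G(n)$, and let $\phi(n)$ be its coefficient, a nonzero affine function of $n$. Whenever $\phi(n)\ne0$, the leading monomial of $q^nG(n)$ is
\begin{equation}
M\,\alpha_0^{j-r_1}\alpha_1^{r_1}\beta_0^{j-r_2}\beta_1^{r_2},\qquad j=|n|,\quad r_1=n_3+n_4,\quad r_2=n_2+n_4 .
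\end{equation}
Different triples $(j,r_1,r_2)$ thus give linearly independent images.

There are $\frac13d^3+O(d^2)$ triples with $j\le d-d_0$ and $0<r_1,r_2<j$. For each of them $n_4$ can take at least two values. Write $\phi$ as an affine function of $(j,r_1,r_2,n_4)$. If it depends on $n_4$, each such triple has a representative with $\phi\ne0$. If it does not, it vanishes on only $O(d^2)$ triples. In both cases $Y$ contributes at least $\frac13d^3-O(d^2)$ to the rank. The contributions of $Y^+$ and $Y^-$ lie in $V^+$ and $V^-$, so they add.

For the opposite inequality, say that an element of $\A$ has \emph{order} at most $m$ if it depends only on data of order at most $m$. Let $m_0$ bound the orders in $L(1)$. A bracket raises the larger of two orders by at most one, so $L(d)$ has order at most $m_0+d-1$. The number of data of these orders is $\frac23d^3+O(d^2)$, which completes the proof of (\ref{rank}).

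Since $k$ is real, we can now choose real elements $Y_i\in L(\ell_i)$, $i=1,2,\dots$, with $\#\{i:\ell_i\le d\}=r(d)$, such that the functions
\begin{equation}
y_i=\langle k,e_{Y_i}\rangle
\end{equation}
have linearly independent differentials at $\Psi=0$.

\subsection{Products from brackets}

For $H\in\A$ of order at most $m$, define the symbol $\sigma_m(H)$ as the differential of $H$ with respect to the data of order $m$. At each value of the data it is a $\p$-valued polynomial in $\alpha,\beta$.

Suppose $X$ has order less than $m$. In $\lb X,H\rb$, the terms $\partial_HX$ and $\{X,H\}$ have order at most $m$. By (\ref{exact}), data of order $m+1$ arise only from $e_X^a\nabla_a$ acting on the data of order $m$ in $H$. Therefore
\begin{equation}
\sigma_{m+1}\big(\lb X,H\rb\big)=\langle q,e_X\rangle\,\sigma_m(H). \label{symbol}
\end{equation}
On symbols, the bracket with $X$ is multiplication by a function.\footnote{Recovering multiplication by functions from brackets of vector fields is an idea of Razmyslov \cite{razmyslov}. We use none of his results.}

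By (\ref{rank}), the orders in $L$ are unbounded. Fix $H\in L(d_1)$ whose order is exactly $m$, with $m>m_0$. Then $\sigma_m(H)$ does not vanish identically on any neighbourhood of $0$. Fix also $X\in L(1)$ with $e_X(0)\ne0$.

Given an integer $E\ge 1$, let $Y_1,\dots,Y_R$ be the elements with $\ell_i\le E$. For $\nu\in\mathbb N^R$ put
\begin{equation}
H_\nu=({\rm ad}\,Y_1)^{\nu_1}\cdots({\rm ad}\,Y_R)^{\nu_R}({\rm ad}\,X)^EH\ \in\ L\Big(d_1+E+\sum_i\nu_i\ell_i\Big).
\end{equation}
These $Y_i$ have order less than $m+E$, so (\ref{symbol}) applies at every step. Thus $H_\nu$ has order at most $m+E+|\nu|$, and
\begin{equation}
\sigma_{m+E+|\nu|}(H_\nu)=\prod_i\langle q,e_{Y_i}\rangle^{\nu_i}\ \langle q,e_X\rangle^E\,\sigma_m(H).
\end{equation}

The $H_\nu$ are linearly independent. To see this, suppose that a nontrivial relation holds among them, and take its symbol at the largest $|\nu|$ that occurs. We obtain a nonzero homogeneous polynomial $Q$ such that
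\begin{equation}
Q\big(\langle q,e_{Y_1}\rangle,\dots,\langle q,e_{Y_R}\rangle\big)\,\langle q,e_X\rangle^E\,\sigma_m(H)=0 \label{rel}
\end{equation}
on a neighbourhood of $0$. Shrink this neighbourhood so that $e_X\ne0$ and $dy_1,\dots,dy_R$ are independent on it. It contains a nonempty open set on which $\sigma_m(H)\ne0$. On that set the first factor of (\ref{rel}) vanishes for all $\alpha,\beta$, since a polynomial ring has no zero divisors. Every null covector has the form $\alpha_C\beta_{C'}$, so we may put $q=k$. This gives $Q(y_1,\dots,y_R)=0$ on an open set where $(y_1,\dots,y_R)$ is a submersion. Hence $Q=0$, a contradiction.

Let $N(d)$ count the multi-indices with $\sum\nu_i\ell_i\le d$, and let $N_E(d)$ count those that use only $\ell_i\le E$. We have shown that
\begin{equation}
\gamma_S(d_1+E+d)\ge N_E(d).
\end{equation}
A multi-index counted by $N(d)$ has at most $d/E$ parts larger than $E$, so
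\[
N(d)\le N_E(d)\,(1+r(d))^{d/E}.
\]
Take $E=\lceil\epsilon d\rceil$ with $\epsilon>0$ fixed. The last factor is then polynomially bounded in $d$, and (\ref{count}) and (\ref{rank}) give $\log N_E(d)\sim\kappa d^{3/4}$. Since $\gamma_S$ is nondecreasing, $\liminf d^{-3/4}\log\gamma_S(d)\ge\kappa(1+\epsilon)^{-3/4}$. Letting $\epsilon\to0$, we conclude that
\begin{equation}
\liminf_{d\to\infty}\frac{\log\gamma_S(d)}{d^{3/4}}\ \ge\ \frac{4\pi}{3}\Big(\frac2{15}\Big)^{1/4}. \label{main}
\end{equation}
Together with (\ref{upper}), this proves (A) and (B).

\subsection{Consequences for the internal space}

By (\ref{main}), a Lie algebra whose finitely generated subalgebras all grow polynomially has no realization near flat space. This applies to finite-dimensional algebras and to the affine Kac--Moody and Virasoro algebras. It also applies to polynomial vector fields on any $\R^N$, because their brackets of length $d$ have degree $O(d)$. In particular, no choice of polynomial terms in (\ref{belo}) works.

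A second restriction holds even for infinite series in (\ref{belo}). Suppose that four commuting elements of $\g$ have generators with independent translation parts at flat space. After a change of basis, $X_a(0)=(P_a,\lambda_a)$. Commutativity gives $\lambda_aP_b=\lambda_bP_a$. The array $(\lambda_a)_{cb}$ is then symmetric in $a,b$ and antisymmetric in $c,b$, so it vanishes. But now (\ref{lin}) shows that $\lb X_a,X_b\rb\ne0$ for $a\neq b$, a contradiction. The commuting shifts $\epsilon^b$ of (\ref{belo}) therefore cannot act as the local translations in any realization.

\section{The Translational Sector}

One might hope for a smaller algebra by leaving out the Lorentz transformations. Consider realizations with $\R^4$-valued generators, in which $\delta_\varepsilon h$ is the Lie derivative along the vector with frame components $\varepsilon^IX_I^a$. We require (R1), and (R2) with $\R^4$ in place of $\p$, near the jet of $h^a=dx^a$. Let $S$ consist of four elements whose generators span $\R^4$ there.

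It suffices to use the tetrads of flat metrics, which form a diffeomorphism-invariant family of vacuum solutions. Put $\theta=h$ and $\{v,w\}=-T(v,w)$, and let $\partial_a$ be the derivative along the tetrad. Equations (\ref{bracket}) and (\ref{comm}), and the law $\delta_v\theta=dv+\{\theta,v\}$, hold with these definitions.

Such a tetrad is a Lorentz rotation $\Lambda$ of a Cartesian one, with $\Lambda(x)=1$ at the point considered. Its jet modulo diffeomorphisms fixing $x$ is the jet of $\Lambda$ in these Cartesian coordinates. The role of the Weyl data is now played by
\begin{equation}
\omega^{(j)}=\partial_{(a_1}\cdots\partial_{a_j}\omega_{a_0)},\qquad j\ge0 .
\end{equation}
They are free coordinates, since they are related triangularly to the Taylor coefficients of $\log\Lambda$. Flatness of $\omega$ and the relation $[\partial_a,\partial_b]=-T^c{}_{ab}\partial_c$, with $T$ linear in $\omega$, give the analogue of (\ref{exact}): $\partial_a\omega^{(j)}$ equals $\omega^{(j+1)}$ plus nonlinear terms of order at most $j$.

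The argument leading to (\ref{hom}) is unchanged. Linear functions of the data lie in the free module $\so^*\otimes\mathbb C[q]$, where $q$ is now an unconstrained covector, and translations act by multiplication. The linear part of $\lb X_a,X_b\rb$ is
\[
Y=-T_{ab}+q_a\Xi_b-q_b\Xi_a .
\]
Its term of order zero is $-T_{ab}$, so $Y\neq0$ for $a\ne b$. Choose a real $k$ with $\langle k,Y\rangle\ne0$. The elements $q^n\langle k,Y\rangle$ are independent and come from brackets of length $|n|+2$. We thus obtain functions $y_i$ with $r(d)=\binom{d+2}{4}\sim d^4/24$.

Section 4.3 applies to these functions, because a free module has no torsion and we may again put $q=k$. Formula (\ref{count}) with $a=1/24$ and $s=4$ yields
\begin{equation}
\liminf_{d\to\infty}\frac{\log\gamma_S(d)}{d^{4/5}}\ \ge\ \frac54\big(4\zeta(5)\big)^{1/5}.
\end{equation}
We do not claim that this constant is sharp. Gauging the diffeomorphisms alone requires an algebra that grows faster than $\K$.\footnote{This does not concern the internal shifts that are compensated by a translational potential and leave the tetrad unchanged \cite{koivisto}.}

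\section{Final remarks}

The suggestion of \cite{belo} is correct in one respect: the gauge transformations of the vacuum TEGR follow from a Yang--Mills law for an extension of the Poincar\'e algebra, with infinitely many additional potentials. The extension cannot be of the form (\ref{belo}) with the shifts acting as local translations. Its smallest possible growth is $\exp[(\kappa+o(1))d^{3/4}]$, and $\K$ attains it.

The constant has a simple reading. Formula (\ref{count}), with $r(t)\sim\frac23t^3$, is also the entropy at energy $d$ of a gas of massless bosons with two polarizations on the unit three-sphere. To leading exponential order, a gauge algebra of gravitation needs as many generators as there are multi-graviton states.

The inclusion of flat space is essential in (B). On a region where ten functions $F^J$ of the Weyl data have an invertible matrix of derivatives along $\p$, define $X_I$ by $\partial_{X_I}F^J=\delta_I^J$. Then $\partial_{\lb X_I,X_J\rb}$ annihilates all ten functions, so the $X_I$ commute and realize $\R^{10}$. This is the idea of the intrinsic coordinates of Bergmann and Komar \cite{bergmann}, and such generators cannot extend to flat space.

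Our bounds do not cover laws in which the parameter $v$ of (\ref{gauge}) contains derivatives of $\varepsilon$, or depends on fields other than the tetrad. We have also worked only with Lie algebras and infinitesimal transformations. An action principle for the potential ${\cal A}$, and a presentation of $\K$ by generators and relations, remain to be found.

\end{document}
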